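\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Full subgraphs from densest subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices and density $p$. A subgraph on $m$ vertices is \emph{full} if all its degrees are at least $p(m-1)$. Falgas-Ravry, Markstr\"om and Verstra\"ete proved that, for $n^{-2/3}<p<1-n^{-1/7}$, some full subgraph has at least $\frac14(1-p)^{2/3}n^{2/3}-1$ vertices, and that the order $n^{2/3}$ is correct for certain densities near $\frac12,\frac23,\frac34,\dots$. We give a short, self-contained proof of their theorem. The lower bound comes from one observation: if $X$ spans the most edges among sets of its size, then any further vertex $y$ has minimum degree in $X\cup\{y\}$. The argument removes both the factor $(1-p)^{2/3}$ and the upper restriction on $p$, and it gives an asymptotically sharp constant for suitable densities near each of $\frac12,\frac23,\frac34,\dots$.
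\end{abstract}

\section{Introduction}

\subsection{Full subgraphs}

Let $G$ be a graph with $n\ge2$ vertices and $p\binom n2$ edges; we call $p$ its \emph{density}. An $m$-vertex subgraph of $G$ is \emph{full} if each of its vertices has at least $p(m-1)$ neighbours in it. Write $f(G)$ for the maximum order of a full subgraph of $G$, and, whenever $p\binom n2$ is an integer, put
\[
f(n,p)=\min\{f(G): G \text{ has $n$ vertices and density $p$}\}.
\]
The study of this function goes back to Erd\H{o}s, \L uczak and Spencer~\cite{ELS}, who showed that $f(n,\frac12)$ lies between $(2n)^{1/2}-2$ and $O(n^{2/3}(\log n)^{1/3})$. A closely related problem for general densities was considered by Erd\H{o}s, Faudree, Jagota and \L uczak~\cite{EFJL}. Falgas-Ravry, Markstr\"om and Verstra\"ete~\cite[Theorem~1]{FMV} raised the exponent in the lower bound to $\frac23$, proving that
\begin{equation}\label{eq:FMV}
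f(n,p)\ge \tfrac14(1-p)^{2/3}n^{2/3}-1 \qquad\text{for } n^{-2/3}<p<1-n^{-1/7}.
\end{equation}
Their theorem also states that $f(n,p)=\Theta(n^{2/3})$ when $p=\frac r{r+1}+cn^{-2/3}$, for fixed $r\in\mathbb N$ and $c\ge1$. The purpose of this paper is to give a simpler proof of that theorem, in the following stronger form.

\begin{theorem}\label{main}
For all $n\ge 2$ and $n^{-2/3}\le p\le1$,
\[
f(n,p)>\tfrac14 n^{2/3}-1.
\]
Moreover, if $p=\frac r{r+1}+cn^{-2/3}$ for a fixed positive integer $r$ and a fixed $c>0$, then $f(n,p)=\Theta(n^{2/3})$.
\end{theorem}

In the second statement, $c$ may also vary with $n$ inside a fixed compact subset of $(0,\infty)$, which allows one to make $p\binom n2$ an integer for every large $n$.

\subsection{Densest subsets and rounding}

A vertex with fewer than $pm$ neighbours in some set has at most $\lceil pm\rceil-1$ neighbours there. We denote the amount gained in this rounding by
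\[
\eps(m)=pm-(\lceil pm\rceil-1).
\]
Thus $\eps(m)$ is the number in $(0,1]$ congruent to $pm$ modulo $1$. Our lower bounds are obtained by choosing $m$ in the following inequality, which is proved in Section~\ref{sec:densest}.

\begin{theorem}\label{key}
Let $G$ be an $n$-vertex graph of density $p$, and let $m$ be an integer with $f(G)\le m\le n/2$. Then
\[
\eps(m)\,(n-2m)^2\le(1-p)\,m^3.
\]
\end{theorem}

The idea is as follows. Since $G$ has no full subgraph on $m+1$ vertices, removing a densest $m$-set from a subgraph lowers each remaining degree by at most $pm-\eps(m)$. Repeating this shows that every $N$-vertex subgraph has a vertex whose degree falls short of $p(N-1)$ by about $\eps(m)N/m$. Deleting such vertices one by one builds up a surplus of about $\eps(m)n^2/(2m)$ edges, while the last $m$ vertices can hold a surplus of at most $(1-p)\binom m2$.

The only earlier proof of (\ref{eq:FMV}) that we know is the one in~\cite{FMV}. It begins with a three-alternative theorem on weighted bipartitions, and deduces by induction that every graph has a subgraph on about a $2^{-t}$ fraction of its vertices in which each vertex keeps a $2^{-t}$ fraction of its degree. It then runs a greedy algorithm while tracking the residues of $\lceil p(n-i)\rceil$ modulo $2^t$, and finishes with a bound on $f(G)$ in terms of discrepancy. The proof given here needs no relative degrees, no tracking of residues along the algorithm, and no separate discrepancy bound.

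Several ideas are nevertheless due to~\cite{FMV}. These are the greedy deletion of vertices of low degree (Section~3 there), the amplification of a rounding gain from sets of order $n^{2/3}$ to the whole graph (Section~6), and the use of vertex exchanges to split off small sets repeatedly (Section~2). The upper bound construction is also theirs; we only adapt it to every $n$. The exchange inequality for a densest or sparsest set of given size is standard; see~\cite{LZ} for a recent use. Our contribution is to apply it directly to fullness, in Lemmas~\ref{block} and~\ref{lowdegree}.

\subsection{The constant factor}

A more careful choice of $m$ in Theorem~\ref{key} gives a bound whose constant is attained. This is not needed for Theorem~\ref{main}, and is proved in Section~\ref{sec:sharp}.

\begin{corollary}\label{sharp}
If $pn^{2/3}\to\infty$ and $(1-p)n\to\infty$, then
\[
f(n,p)\ge(1-o(1))\max\Bigl\{1,\frac p{1-p}\Bigr\}^{1/3}n^{2/3}.
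\]
Moreover, if $r$ is a fixed positive integer and $p=\frac r{r+1}+(1+o(1))\frac{r^{2/3}}{r+1}n^{-2/3}$, then
\[
f(n,p)=(1+o(1))\,r^{1/3}n^{2/3}.
\]
\end{corollary}

\subsection{Notation}

For a set $X$ of vertices, $e(X)$ is the number of edges inside $X$, and $d_X(v)$ is the number of neighbours that the vertex $v$ has in $X$. An \emph{$m$-set} is a set of $m$ vertices, and a set is \emph{full} if it induces a full subgraph. Fullness always refers to the density $p$ of the whole graph $G$. For real $x$ we write $x^+=\max\{x,0\}$.

\section{Removing densest subsets: proof of Theorem~\ref{key}}\label{sec:densest}

Fix $G$ and $m$ as in Theorem~\ref{key}, and write $\eps=\eps(m)$. Since $m\ge f(G)$, no set of more than $m$ vertices is full.

\begin{lemma}\label{block}
Every set $U$ of more than $m$ vertices contains an $m$-set $X$ such that $d_X(y)\le pm-\eps$ for all $y\in U\setminus X$.
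\end{lemma}

\begin{proof}
Choose an $m$-set $X\subseteq U$ with $e(X)$ maximum, and let $y\in U\setminus X$. Among all ways of deleting one vertex from $X\cup\{y\}$, deleting $y$ leaves the most edges. So $y$ has minimum degree in the subgraph induced by $X\cup\{y\}$. This subgraph has $m+1$ vertices and is not full, so $d_X(y)<pm$. Hence $d_X(y)\le\lceil pm\rceil-1=pm-\eps$.
\end{proof}

\begin{lemma}\label{lowdegree}
Every set $U$ of $N>m$ vertices contains a vertex $v$ with
\[
d_U(v)\le p(N-1)-\frac{\eps}{m}(N-2m)^+.
\]
\end{lemma}

\begin{proof}
We use induction on $N$. For $N\le2m$ the statement holds because $U$ is not full. For $N>2m$, take $X$ from Lemma~\ref{block}, and let $v$ be the vertex given by the induction hypothesis for $U\setminus X$. Then
\begin{align*}
d_U(v)=d_{U\setminus X}(v)+d_X(v)
&\le p(N-m-1)-\frac\eps m(N-3m)+pm-\eps\\
&=p(N-1)-\frac\eps m(N-2m).\qedhere
\end{align*}
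\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Starting from $G$, repeatedly delete a vertex given by Lemma~\ref{lowdegree} until $m$ vertices remain. These span at most $\binom m2$ edges, so
\begin{align*}
p\binom n2&\le\binom m2+\sum_{N=m+1}^n\Bigl(p(N-1)-\frac\eps m(N-2m)^+\Bigr)\\
&=p\binom n2+(1-p)\binom m2-\frac\eps m\binom{n-2m+1}2.
\end{align*}
Therefore $\eps(n-2m)(n-2m+1)\le(1-p)m^2(m-1)$, and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\begin{proof}[Proof of the lower bound]
Let $G$ have $n$ vertices and density $p\ge n^{-2/3}$, and suppose that $f=f(G)\le\frac14n^{2/3}-1$. Then $p<1$, as a complete graph is full. A single edge is full, so $f\ge2$ and hence $n^{2/3}\ge12$.

If $\eps(\ell)<\frac14(1-p)$, then $\eps(\ell)+p\le 1$, so $\eps(\ell+1)=\eps(\ell)+p$. Starting at $\ell=f$, we therefore reach an integer $m\ge f$ with $\eps(m)\ge\frac14(1-p)$ in at most $\lceil\frac1{4p}\rceil$ steps. It satisfies
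\[
m<f+\frac1{4p}+1\le\frac12n^{2/3}\le\frac{n}{2\sqrt{12}}.
\]
Theorem~\ref{key} now gives
\[
(n-2m)^2\le4m^3<\tfrac12n^2.
\]
But $(n-2m)^2>(1-1/\sqrt{12})^2n^2>(0.71n)^2>\frac12n^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound]
We follow the construction of~\cite[Section~6]{FMV}. Let $s=r+1$ and $p=\frac rs+\delta$, where $\delta\ge\frac1{n-1}$. We show that
\begin{equation}\label{eq:upper}
f(n,p)\le\max\Bigl\{\frac p\delta,\ n\sqrt{s\delta}+2s\Bigr\}.
\end{equation}
For $\delta=cn^{-2/3}$ and large $n$, this gives $f(n,p)=O(n^{2/3})$, which together with the lower bound completes the proof of Theorem~\ref{main}.

Put $k=\lceil n\sqrt{\delta/s}\,\rceil+1$, so that $sk\le n\sqrt{s\delta}+2s$. We may assume that $sk\le n$, since otherwise (\ref{eq:upper}) is trivial. Take the complete $s$-partite graph on $n$ vertices with parts as equal as possible, and mark $k$ vertices in each part. This graph has minimum degree at least $\frac rs(n-1)$ and at most $\frac rs\cdot\frac{n^2}2$ edges. The number $a$ of edges that must be added to reach density $p$ therefore satisfies
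\[
0\le\delta\binom n2-\frac{rn}{2s}\le a\le\delta\binom n2\le s\binom k2.
\]
So we can obtain a graph $G$ of density $p$ by adding edges only between marked vertices in the same part.

Suppose that $G$ has a full subgraph on $m>sk$ vertices. Some part contains at least $m/s>k$ of them, and so contains an unmarked one. That vertex has no neighbour in its own part, whence $p(m-1)\le m-m/s=\frac rs m$, that is, $m\le p/\delta$. Thus $f(G)\le\max\{p/\delta,\,sk\}$, proving (\ref{eq:upper}).
\end{proof}

\section{The constant factor: proof of Corollary~\ref{sharp}}\label{sec:sharp}

\begin{proof}
Let $G$ have $n$ vertices and density $p$. Write $f=f(G)$, $q=1-p$ and $M=(\max\{p,q\}\,n^2/q)^{1/3}$. We must show that $f\ge(1-o(1))M$. The hypotheses imply that $M=o(n)$ and that $1/p$ and $1/q$ are both $o(M)$.

If $p\le\frac12$, put $j=\lceil pf\rceil$ and $m=\lfloor j/p\rfloor$. Then $f\le m<f+1/p$ and $j-p<pm\le j$, so $\eps(m)>q$. If $p>\frac12$, put $j=\lceil qf\rceil$ and $m=\lceil j/q\rceil$. Then $f\le m<f+1/q+1$ and $m-j-q<pm\le m-j$, so $\eps(m)>p$.

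In both cases $f\le m\le f+o(M)$ and $\eps(m)>\max\{p,q\}$. If $m\ge M$ we are done. Otherwise $m=o(n)$, and Theorem~\ref{key} gives $m^3\ge(1-o(1))M^3$, as required.

For the densities in the second statement, $M=(1+o(1))r^{1/3}n^{2/3}$, and both terms in the maximum in (\ref{eq:upper}) are also $(1+o(1))r^{1/3}n^{2/3}$.
\end{proof}

\section{Concluding remarks}

$\bullet$ {\bf Density one half.} When $p=\frac12$, every even $m$ has $\eps(m)=1$. Taking the even member of $\{f(G),f(G)+1\}$ in the argument of Section~\ref{sec:sharp} gives
\[
f(n,\tfrac12)\ge(2^{1/3}-o(1))\,n^{2/3}.
\]
The constant $2^{1/3}\approx1.26$ replaces the constant $4^{-4/3}\approx0.16$ from (\ref{eq:FMV}). The gap of order $(\log n)^{1/3}$ to the upper bound of~\cite{ELS} remains.

\medskip
\noindent$\bullet$ {\bf Other fixed densities.} Since $\eps(m)\le1$, Theorem~\ref{key} cannot give a lower bound of order greater than $n^{2/3}$ for fixed $p\in(0,1)$. In particular, it does not settle the problem, raised in~\cite{FMV}, of finding the order of $f(n,p)$ for every such $p$.

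\begin{thebibliography}{9}

\bibitem{EFJL}
P.~Erd\H{o}s, R.~J.~Faudree, A.~Jagota and T.~\L uczak,
Large subgraphs of minimal density or degree,
\emph{J. Combin. Math. Combin. Comput.} 22 (1996), 87--96.

\bibitem{ELS}
P.~Erd\H{o}s, T.~\L uczak and J.~Spencer,
Subgraphs of large minimal degree,
in \emph{Random Graphs, Vol.~2 (Pozna\'n, 1989)}, Wiley, 1992, 59--66.

\bibitem{FMV}
V.~Falgas-Ravry, K.~Markstr\"om and J.~Verstra\"ete,
Full subgraphs,
\emph{J. Graph Theory} 88 (2018), 411--427; arXiv:1505.03072. Section and theorem numbers refer to the arXiv version.

\bibitem{LZ}
Z.~Liu and Q.~Zeng,
Large induced subgraphs with $k$ vertices of maximum degree,
arXiv:2609.01681, 2026.

\end{thebibliography}

\end{document}
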